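\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,shuffle,parskip}
\usepackage[hmargin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\e}{\mathsf{e}}

\title[Global coordinates on path space]{Global coordinates on path space via the iterated-integrals signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

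\begin{document}

\begin{abstract}
We determine the space of paths modulo tree-like equivalence as an algebraic variety.
For $d\geq2$, the shuffle algebra on $d$ letters has free generators $w_1,w_2,\dots$ such that,
for all $p\geq1$ at once, a grouplike element $g$ is the signature of a weakly geometric $p$-rough path
if and only if the sequence $(\langle g,w_n\rangle)_n$ is $p$-summable.
Consequently, path spaces of all dimensions $d\geq 2$ and all regularities are biregular to $\ell^2$,
and path varieties are, up to isomorphism, exactly the $\sigma$-compact sets of real sequences.
We furthermore show that the regular maps between two path spaces form a non-analytic set,
so that no list of normal forms for them exists.
Finally, we give the reduced path group the structure of a Lie group, modelled on a complete space,
for which the signature map is smooth. Such a Lie group necessarily has no exponential function.
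\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The iterated-integrals signature turns a path into a point of an infinite dimensional affine space,
the group $\G_d$ of characters of the shuffle algebra.
By \cite{HL10} for bounded variation and \cite{BGLY16} for rough paths,
two paths give the same point exactly when they are tree-like equivalent.
Which points arise is much less clear.
Every truncation of a character is attained, so no polynomial equation holds on the image,
and yet many characters are not the signature of any path.

In \cite{AFS19}, algebraic geometry is applied to truncated signatures of finite dimensional families of paths.
In \cite{Pre23}, Prei\ss{} puts a Zariski topology on path space itself and introduces path varieties,
their dimension and regular maps.
She traces many difficulties of this geometry to the missing description of the image of the signature,
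and poses the characterization of regular maps as an open problem.

On the analytic side, signatures decay factorially \cite{Lyo98},
and it was recently shown in \cite{Med26} that the rate recovers the length of a reduced path of bounded variation.
These results start from an element already known to be a signature.
For the problem of recognizing signatures, see \cite{Boe20}.

On the geometric side, it is remarked in \cite{HL10} that the reduced path group has a Lie algebra without being a Lie group.
In \cite{LDZ21} and \cite{MPS26} it is realized as an inverse limit of Carnot groups,
and the resulting topology is that of a tree, for which it is not even a topological group.
The topology of coordinatewise convergence, which we use here, is among those studied in \cite{CT24}.

Instead of looking for conditions in the given coordinates, we change the coordinates.
Write $\Sig_p$ for the set of signatures of weakly geometric $p$-rough paths,
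which for $p<2$ are just the continuous paths of finite $p$-variation.
Our main result, Theorem \ref{thm:main}, provides free generators $w_n$ of the shuffle algebra such that
\begin{equation}\label{eq:main}
 g\in\Sig_p\quad\Longleftrightarrow\quad\sum_{n=1}^\infty|\langle g,w_n\rangle|^p<\infty
 \qquad\text{for all }g\in\G_d,\ p\in[1,\infty).
\end{equation}
So every $p$-summable sequence is the list of these iterated integrals for exactly one reduced $p$-rough path.
The generators are obtained by an approximation procedure.
They are not canonical, and we have no closed formula for them.

The closest results known to us belong to infinite dimensional topology:
the uniqueness of absorbing sets up to homeomorphism (see \cite{BP75}),
and the study of the system of all $\ell^p\subset\R^\N$ in \cite{DM91}.
We need polynomial maps with polynomial inverses, and do not use that theory.
Our construction draws on three familiar ideas:
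the Schr\"oder--Bernstein argument,
the Eilenberg swindle with two staggered block decompositions,
and approximation by shears as in \cite{AL92}.

\subsection{Outline}

In Section \ref{sec:roughness}, we measure the roughness of a grouplike element by a lower semicontinuous function.

Section \ref{sec:spikes} introduces polynomial coordinates in which \eqref{eq:main} holds on a box.
As a byproduct, we see that factorial decay does not characterize $\Sig_p$ for any $p>1$.

In Section \ref{sec:coding} we go the other way, and record roughness by a sequence of continuous functions.

Section \ref{sec:auto} constructs a polynomial automorphism which follows one of two prescribed maps at each relevant point.
Applied to the two preceding constructions, it gives the main result in Section \ref{sec:main}.

In Section \ref{sec:varieties} we classify path varieties, and answer a question on dimension from \cite{Pre23}.

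Section \ref{sec:morphisms} shows that regular maps approximate all continuous maps,
and that they cannot be listed.

Section \ref{sec:lie} contains our second main result, a Lie group structure on the reduced path group.
It depends only on Sections \ref{sec:roughness} and \ref{sec:spikes}.

\subsection{Notation and known results on signatures}

We follow the notation of \cite{Pre23} and assume $d\geq2$ throughout.
The span $T(\R^d)$ of all words carries the shuffle product $\shuffle$,
and $\G_d\subset T((\R^d))$ is the group of grouplike elements, with unit $\e$.
We give $\G_d$ the topology of convergence of all coordinates.
The logarithm maps $\G_d$ bijectively onto the Lie series,
and $w\mapsto\langle\cdot,w\rangle$ identifies the shuffle algebra with the polynomial ring
in the coordinates of $\log g$ for any homogeneous basis of the free Lie algebra \cite{Reu93}.
For the signature $\sigma$, concatenation $\sqcup$ and time reversal, we have
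$\sigma(X\sqcup Y)=\sigma(X)\sigma(Y)$ and $\sigma(\overleftarrow X)=\sigma(X)^{-1}$.

Let $g_k$ be the level $k$ part of $g$ and $\|g_k\|$ its euclidean norm. As in \cite{BGLY16}, put
\[
 |g|:=\sup_{k\geq1}\|g_k\|^{1/k}\in[0,\infty].
\]
Then $|gh|\leq|g|+|h|$ and $|g^{-1}|=|g|$, and the sets $\{|g|\leq R\}$ are compact.
If $X$ has length $L$, then $\|\sigma(X)_k\|\leq L^k/k!$, so $|\sigma(X)|\leq L$.
The $p$-variation of a path in $\G_d$ refers to the distance $|g^{-1}h|$.

We use two theorems on rough paths.
By Lyons' extension theorem (\cite{Lyo98}, in the form of \cite[Proposition~2.1]{BGLY16}),
truncation at level $\lfloor p\rfloor$ is a bijection from the paths in $\G_d$ which start at $\e$,
are continuous for this distance and have finite $p$-variation, onto the weakly geometric $p$-rough paths starting at the unit.
The signature is the end point of the extended path. It satisfies
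\begin{equation}\label{eq:decay}
 \|g_k\|\leq C^k/\Gamma(k/p+1),
\end{equation}
where $C$ is a constant multiple, depending on $p$, of the $p$-variation of the rough path.
By \cite[Theorem~1.1]{BGLY16}, a weakly geometric rough path has signature $\e$ if and only if it is tree-like,
i.e.\ factors through a continuous loop in an $\R$-tree.

The sets $\Sig_p$ are subgroups of $\G_d$. We put
\[
 \Sig_{2^-}:=\bigcup_{p<2}\Sig_p,\qquad \Sig_\infty:=\bigcup_{p<\infty}\Sig_p.
\]
Thus $\Sig_{2^-}$ is the reduced path group of \cite{Pre23}.
Working modulo tree-like equivalence, a \emph{path variety} is the common zero set in $\Sig_{2^-}$
of a family of functions $\langle\cdot,w\rangle$.

Finally, let $\A:=\R^\N$. This space and its subsets, including $\ell^p$, always carry the product topology unless stated otherwise.
A polynomial on $\A$ involves finitely many coordinates.
The \emph{regular functions} on a subset of $\A$ are the restrictions of polynomials,
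and those on a subset of $\G_d$ are the restrictions of the $\langle\cdot,w\rangle$.
A map between such subsets is \emph{regular} if it pulls back regular functions to regular functions,
and \emph{biregular} if it also has a regular inverse.
For path spaces, this is the notion of \cite[Section~8]{Pre23}.
Biregular maps are homeomorphisms.

\section{Roughness of a signature}\label{sec:roughness}

For $g\in\G_d$ and $p\in[1,\infty)$, let $\nu(g,p)\in[0,\infty]$ be the infimum of the $p$-variations
of all continuous paths in $\G_d$ from $\e$ to $g$.
Then $\nu$ is nonincreasing in $p$, we have $|g|\leq\nu(g,p)$, and $\nu(g,p)<\infty$ if and only if $g\in\Sig_p$.

\begin{lemma}\label{lem:lsc}
 The function $\nu$ is lower semicontinuous on $\G_d\times[1,\infty)$.
 In particular, the sets $\{\nu(\cdot,p)\leq R\}$ are compact, and $\Sig_p$, $\Sig_{2^-}$, $\Sig_\infty$ are $\sigma$-compact.
\end{lemma}
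\begin{proof}
 Let $g^j\to g$ and $p_j\to p$, and let $\gamma^j$ be a path from $\e$ to $g^j$ with $p_j$-variation $R_j\to R<\infty$.
 After reparametrization by variation \cite[Chapter~5]{FV10}, it is defined on $[0,1]$ and satisfies
 $|(\gamma^j_s)^{-1}\gamma^j_t|\leq R_j|t-s|^{1/p_j}$.
 Since $\gamma_t-\gamma_s=\gamma_s(\gamma_s^{-1}\gamma_t-\e)$, each level of the $\gamma^j$ is uniformly bounded and equicontinuous.
 So a subsequence converges pointwise to a path $\gamma$ from $\e$ to $g$.
 As $|\cdot|$ is lower semicontinuous, $|\gamma_s^{-1}\gamma_t|\leq R|t-s|^{1/p}$, and hence $\nu(g,p)\leq R$.
\end{proof}

\begin{lemma}\label{lem:reduced}
 Let $Y$ be a piecewise linear path in which no two consecutive segments are parallel.
 Then $\nu(\sigma(Y),p)\geq\|Y\|_{p\text{-}\mathrm{var}}$.
\end{lemma}
\begin{proof}
 Assume $Y_0=0$. Let $\gamma$ be a path of finite $p$-variation from $\e$ to $\sigma(Y)$, and let $X$ be its first level.
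 Following $\gamma$ by the signature path of $Y$ run backwards gives a rough path with signature $\e$.
 So $X\sqcup\overleftarrow Y$ factors through a loop $f$ in an $\R$-tree.
 The second part of $f$ is locally injective because $Y$ is, and a locally injective path in an $\R$-tree is injective.
 It therefore runs along the arc between the end points of the first part of $f$.
 The first part must visit all points of this arc, and its first visits occur in the order of the arc.
 Thus for $t_0<\dots<t_m$ there are $s_0<\dots<s_m$ with $X_{s_i}=Y_{t_i}$.
 The claim follows from $\|X_t-X_s\|\leq|\gamma_s^{-1}\gamma_t|$.
\end{proof}

\section{Spike coordinates}\label{sec:spikes}

Choose a basis $b_1,b_2,\dots$ of the free Lie algebra which consists of left-normed brackets of letters,
ordered by their degrees $k_1\leq k_2\leq\dots$.
In $b_n$, replace the first letter by a segment of signed length $t$ along the corresponding axis,
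every other letter by the corresponding unit segment,
and every bracket by the commutator $X\sqcup Y\sqcup\overleftarrow X\sqcup\overleftarrow Y$.
As in the proof of the Chen--Chow theorem, this gives an axis-parallel path $C_n(t)$
with signature $\e+tb_n$ up to level $k_n$. Moreover $\sigma(C_n(0))=\e$.

Fix rational unit vectors $u_n\in\R^d$ which are pairwise non-parallel and not parallel to any axis.
For rational $\delta_n>0$, to be chosen below, define the \emph{spike}
\[
 Z_n(t):=(tu_n)\sqcup\delta_nC_n(t)\sqcup(-tu_n),\qquad z_n(t):=\sigma(Z_n(t)),
\]
where a vector stands for the segment with that increment. Put
\[
 \Theta:\A\to\G_d,\qquad\Theta(t):=z_1(t_1)z_2(t_2)z_3(t_3)\cdots.
\]
Each level of $z_n(t)$ is polynomial in $t$, and $z_n(t)=\e+\delta_n^{k_n}tb_n$ up to level $k_n$.
So the product stabilizes in each level, and level $k$ of $\log\Theta(t)$ is $\sum_{k_n=k}\delta_n^kt_nb_n$
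plus a polynomial in the $t_n$ with $k_n<k$.
Thus $\Theta$ is biregular, and it is defined over $\Q$.

\begin{proposition}\label{prop:spikes}
 If each $\delta_n$ is small enough in terms of its predecessors, the following holds.
 Whenever $|t_n|\leq2$ for all large $n$ and $p\in[1,\infty)$, we have $\Theta(t)\in\Sig_p$ if and only if $t\in\ell^p$.
\end{proposition}
\begin{proof}
 For $t\in[-2,2]^n$ put $h_n(t):=z_1(t_1)\cdots z_n(t_n)$.
 In $Z_1(t_1)\sqcup\dots\sqcup Z_n(t_n)$, delete the spikes with $t_j=0$.
 Within each remaining $C_j(t_j)$, merge parallel neighbours and delete zero segments as long as possible.
 This does not change the signature, and it leaves at least one segment of $C_j(t_j)$ because $t_jb_j\neq0$.
 By the choice of the $u_j$, Lemma \ref{lem:reduced} applies to the resulting path.
 It contains the segments $t_ju_j$, so $\nu(h_n(t),p)\geq\|t\|_p$.
 By Lemma \ref{lem:lsc} and compactness, there is $\eta_n>0$, depending only on $\delta_1,\dots,\delta_n$, with
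 \begin{equation}\label{eq:persist}
  \nu(h_n(t)g,p)>\|t\|_p-1\qquad\text{for all }t\in[-2,2]^n,\ p\in[1,n],\ |g|\leq\eta_n.
 \end{equation}

 As $\delta_n\to0$, we have $|z_n(t)|\to0$ uniformly for $|t|\leq2$.
 Indeed, each fixed level $k\geq1$ tends to zero, and $\|z_n(t)_k\|\leq5^k/k!$ for all $k$ once $\delta_n$ is small.
 We may thus require inductively that, for $|t|\leq2$,
 \[
  \operatorname{length}(\delta_nC_n(t))\leq2^{-n},\qquad|z_n(t)|\leq2^{-n}\min\{1,\eta_1,\dots,\eta_{n-1}\}.
 \]

 Now let $t$ be as in the statement.
 Replacing an initial block of $t$ by zeros multiplies $\Theta(t)$ by an element of $\Sig_1$,
 so we may assume $|t_n|\leq2$ for all $n$.
 Then $|z_{n+1}(t_{n+1})z_{n+2}(t_{n+2})\cdots|\leq\eta_n$,
 and \eqref{eq:persist} gives $\nu(\Theta(t),p)\geq\|t\|_p-1$.

 For the converse, let $l_j\leq2|t_j|+2^{-j}$ be the length of $Z_j(t_j)$,
 and consider the signature path $\gamma$ of the first $n$ spikes together with a partition of its domain.
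 The distance between the values of $\gamma$ at the ends of an interval of the partition is at most $\alpha+\beta+\kappa$.
 Here $\alpha$ and $\beta$ are the lengths which the interval covers in the first and in the last spike it meets,
 and $\kappa$ is the sum of $|z_j(t_j)|$ over the spikes in between.
 Summing over the partition, $\sum\alpha^p$ and $\sum\beta^p$ are at most $\sum_jl_j^p$, and $\sum\kappa\leq1$.
 Hence $\nu(h_n(t_1,\dots,t_n),p)\leq2\|l\|_p+1$.
 By Lemma \ref{lem:lsc}, the same bound holds for $\Theta(t)$.
\end{proof}

The spikes also show that \eqref{eq:decay} is not sufficient for $g\in\Sig_p$ when $p>1$.

\begin{corollary}
 For every sequence $c_k\to\infty$ there is $g\in\G_d\setminus\Sig_\infty$ with $\|g_k\|\leq c_k^k/k!$ for all large $k$.
\end{corollary}
\begin{proof}
 Choose $N_1<N_2<\dots$ with $c_k\geq2n+2$ for $k\geq N_n$, and write $h_n:=h_n(1,\dots,1)$.
 Take $\delta_n$ so small that in addition $\|(h_n-h_{n-1})_k\|\leq2^{-n}/k!$ for $k<N_n$.
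 Then $g:=\Theta(1,1,\dots)$ is not in $\Sig_\infty$.
 Since $h_n$ is the signature of a path of length at most $2n+1$,
 we get $k!\|g_k\|\leq(2n+1)^k+1\leq c_k^k$ for $N_n\leq k<N_{n+1}$.
\end{proof}

From now on, $\Theta$ satisfies Proposition \ref{prop:spikes}.

\section{Roughness as summability}\label{sec:coding}

\begin{lemma}\label{lem:coding}
 Let $Z$ be a metric space and let $\nu:Z\times[1,\infty)\to[0,\infty]$ be lower semicontinuous and nonincreasing in $p$.
 Then there are continuous $f_i:Z\to[0,1]$, $i\in\N$, such that for all $z$ and $p$
 \[
  (f_i(z))_i\in\ell^p\quad\Longleftrightarrow\quad\nu(z,p)<\infty.
 \]
\end{lemma}
\begin{proof}
 Let $q_n(z)\in[1,\infty]$ be the infimum of all $p$ with $\nu(z,p)\leq n$.
 By the assumptions, $q_n(z)\leq p$ if and only if $\nu(z,p)\leq n$.
 So $q_n$ is lower semicontinuous, and hence the limit of a nondecreasing sequence of continuous functions $q_{n,k}$,
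 which we may take with $1\leq q_{n,k}\leq k$.
 Then $r_{n,k}:=q_{n,k}-2^{-k}$ increases to $q_n$, and
 \[
  r_{n,1}=\tfrac12,\qquad r_{n,k}\leq\min\{k,\,q_n-2^{-k}\}.
 \]
 The set $U_{n,k}:=\{q_k>r_{n,k}\}$ is open.
 Let $\beta$ be the distance to its complement, or $\beta=1$ if the complement is empty, and put
 \[
  \varphi_{n,k,j}:=\min\{1,\ j\beta,\ (2-(j-1)\beta)_+\},\qquad j\geq1.
 \]
 These functions vanish outside $U_{n,k}$.
 At each point of $U_{n,k}$, only finitely many of them are non-zero and at least one equals $1$.

 For each triple $(n,k,j)$ choose $m\in\N$ with $m^{-2^{-k-1}/(k+1)}\leq2^{-n-k-j}$,
 and form a block of $m$ copies of the function $\varphi_{n,k,j}\,m^{-1/r_{n,k+1}}$.
 Let $(f_i)$ list the entries of all blocks.
 The block $(n,k,j)$ contributes
 \[
  \varphi_{n,k,j}^{\,p}\;m^{1-p/r_{n,k+1}}
 \]
 to $\sum_if_i^p$. This is at most $2^{-n-k-j}$ at points where $q_n\leq p$.

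 Suppose $\nu(z,p)<\infty$, so that $q_k(z)\leq p$ for all large $k$.
 The blocks with $q_n(z)\leq p$ contribute at most $1$ in total.
 For each of the finitely many other $n$, we have $r_{n,k}(z)>p\geq q_k(z)$ for large $k$, that is $z\notin U_{n,k}$.
 So only finitely many other blocks are non-zero at $z$, and the sum is finite.

 Suppose $\nu(z,p)=\infty$, so that $q_n(z)>p$ for all $n$.
 Given $n$, let $k$ be the last index with $r_{n,k}(z)\leq p$.
 Then $z\in U_{n,k}$ and $r_{n,k+1}(z)>p$, so some block $(n,k,j)$ contributes at least $1$.
 Thus the sum is infinite.
\end{proof}

\begin{definition}
 A map $F:\A\to[0,1]^\N$ is \emph{delayed} if each $F_n(v)$ is a continuous function of $v_1,\dots,v_{n-3}$.
\end{definition}

\begin{corollary}\label{cor:delayed}
 \begin{enumerate}
  \item There is a delayed $F$ such that, for all $v$ and $p$, we have $F(v)\in\ell^p$ if and only if $\Theta(v)\in\Sig_p$.
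  \item For every $\sigma$-compact $M\subseteq\A$ there is a delayed $F$ with $F(v)\in\ell^1$ for $v\in M$
  and $F(v)\notin\bigcup_{p<\infty}\ell^p$ for $v\notin M$.
 \end{enumerate}
\end{corollary}
\begin{proof}
 In (1) use the function $\nu(\Theta(v),p)$.
 In (2) use $\inf\{j\mid v\in K_j\}$, where $K_1\subseteq K_2\subseteq\dots$ are compact with union $M$.
 For bounded $p$, the sublevel sets of both functions are compact.
 So they remain lower semicontinuous when extended by $\infty$ to the compact metrizable space $Z=[-\infty,\infty]^\N$.
 Take $f_i$ from Lemma \ref{lem:coding}.
 By uniform continuity, $f_i(v)$ differs by at most $2^{-i}$ from $f_i(v_1,\dots,v_{N_i},0,0,\dots)$ for a suitable $N_i$.
 Place these functions at increasing positions $n_i\geq N_i+3$, and put $F_n=0$ at all other positions.
\end{proof}

\section{Polynomial automorphisms}\label{sec:auto}

The idea of the next theorem is to solve $x_n-F_n(v)=\lambda_n(v_n-G_n(x))$ recursively,
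with $\lambda_n$ either very small or very large.
A small $\lambda_n$ makes $x$ follow $F(v)$ as long as $v$ stays in a box,
and a large one makes $v$ follow $G(x)$ as long as $x$ stays in a box.
We switch whenever the relevant box is left.

\begin{theorem}\label{thm:auto}
 Let $F,G$ be delayed and let $M\subseteq\A$ be $\sigma$-compact.
 There is a biregular $\Phi:\A\to\A$, defined over $\Q$, with the following property.
 If $x=\Phi(v)$ and at least one of $v,x$ lies in $M$, then
 \[
  x-F(v)\in\ell^1\qquad\text{or}\qquad v-G(x)\in\ell^1.
 \]
\end{theorem}
\begin{proof}
 Choose $1\leq a_1\leq a_2\leq\dots$ such that each $y\in M$ satisfies $|y_n|\leq a_n$ for all large $n$. Put
 \[
  L_n:=2^n(a_n+3),\qquad\Pi_n:=L_1\cdots L_n,\qquad B_n:=2(\Pi_n+1)(na_{n+1}+2).
 \]

 \emph{Step 1: the switch.}
 Let $\chi_n:\R\to[0,1]$ be continuous and $2$-periodic, equal to $0$ on $[2^{-n},1]$ and to $1$ on $[1+2^{-n},2]$.
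 For arbitrary $v,x\in\A$, put $\theta_1=\theta_2=0$, $s_n:=\chi_n(\theta_n)$, and for $n\geq2$
 \[
  \theta_{n+1}:=\theta_n+\frac{1-s_n}2\min\{1,(|v_{n-1}|-a_{n-1})_+\}+\frac{s_n}2\min\{1,(|x_{n-1}|-a_{n-1})_+\}.
 \]
 We claim that if $v\in M$ or $x\in M$, then one of the following holds for all large $n$:
 \[
  \text{(a)}\ \ s_n=0\text{ and }|v_n|\leq a_n+1,\qquad\qquad\text{(b)}\ \ s_n=1\text{ and }|x_n|\leq a_n+1.
 \]
 The sequence $\theta_n$ is nondecreasing, with steps at most $\frac12$.
 Suppose it is unbounded and $v\in M$.
 Then it lies in $[\frac14,1]+2\Z$ at arbitrarily late times $n$.
 At a late enough such time we have $s_n=0$ and $\theta_{n+1}=\theta_n$, and this repeats forever, a contradiction.
 If $x\in M$, argue in the same way with $[\frac54,2]+2\Z$.
 So $\theta_n$ converges to a point of $(m,m+1]$ for some $m\in\Z$, and $\theta_n\in[m+2^{-n},m+1]$ for large $n$.
 Thus $s_n$ is eventually $0$ if $m$ is even, and eventually $1$ if $m$ is odd.
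 Since the steps tend to zero, the claim follows.

 Put $\lambda_n:=L_n^{2s_n-1}$, and define $\mu_n$ by $\mu_0=1$ and
 \[
  \mu_n\mu_{n-1}=\lambda_n\quad(n\text{ odd}),\qquad\mu_n\mu_{n-1}=\lambda_n^{-1}\quad(n\text{ even}).
 \]
 Then $\mu_n\in[\Pi_n^{-1},\Pi_n]$ is a continuous function of the $v_j,x_j$ with $j\leq n-2$.

 \emph{Step 2: the shape of $\Phi$.}
 We express both $v$ and $x$ through a third sequence $r$. Put $v_1=r_1$ and
 \begin{equation}\label{eq:blocks}
  \begin{pmatrix}x_k\\x_{k+1}\end{pmatrix}=A_k\begin{pmatrix}r_k\\r_{k+1}\end{pmatrix}+c_k\quad(k\text{ odd}),\qquad
  \begin{pmatrix}v_k\\v_{k+1}\end{pmatrix}=A_k\begin{pmatrix}r_k\\r_{k+1}\end{pmatrix}+c_k\quad(k\text{ even}),
 \end{equation}
 where the matrix $A_k$ and the vector $c_k$ have entries in $\Q[r_1,\dots,r_{k-1}]$, and $\det A_k=1$.
 For any such choice, $r\mapsto v$ and $r\mapsto x$ are biregular, as they can be inverted block by block.
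 We define $\Phi(v):=x$.

 \emph{Step 3: the choice of the blocks.}
 Suppose $A_j,c_j$ are chosen for $j<k$.
 They express all $v_j,x_j$ with $j\leq k-2$ as polynomials in $r_{<k}:=(r_1,\dots,r_{k-1})$.
 Therefore
 \[
  \hat A_k:=\begin{pmatrix}\mu_k&0\\0&\mu_k^{-1}\end{pmatrix},\qquad
  \hat c_k:=\begin{cases}(F_k(v),F_{k+1}(v))^\top,&k\text{ odd},\\(G_k(x),G_{k+1}(x))^\top,&k\text{ even},\end{cases}
 \]
 are known continuous functions of $r_{<k}$.
 The chosen blocks also express $r_{<k}$ as a polynomial function of $v$, and as a polynomial function of $x$.
 Let $K_k\subset\R^{k-1}$ be the union of the images of the compact box $\{y\mid|y_n|\leq ka_n\ \forall n\}$ under these two functions.

 Choose $A_k,c_k$ so that, on $K_k$, their entries differ from those of $\hat A_k,\hat c_k$ by at most
 $2^{-k-1}/(2B_{k+1}+1)$.
 This is possible by the Weierstrass theorem, because the matrix
 \[
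  \begin{pmatrix}P&PQ-1\\1-PQ&Q(2-PQ)\end{pmatrix}
 \]
 has determinant $1$ for all $P,Q$ and equals $\hat A_k$ for $P=\mu_k$, $Q=\mu_k^{-1}$.

 \emph{Step 4: conclusion.}
 Let $x=\Phi(v)$, and let $y\in\{v,x\}$ lie in $M$.
 Then $|y_n|\leq Ra_n$ for all $n$ and some $R$, so $r_{<k}\in K_k$ for all $k\geq R$.
 For these $k$, the entries of $A_k^{-1}$ are bounded by $\Pi_k+1$ and those of $c_k$ by $2$.
 Solving the equations \eqref{eq:blocks} which involve $y$, we get $|r_n|\leq B_n$ for all large $n$.
 So for large $k$, replacing $A_k,c_k$ by $\hat A_k,\hat c_k$ changes each entry of the right hand side of \eqref{eq:blocks}
 by at most $2^{-k-1}$.

 For large odd $n$, blocks $n$ and $n-1$ thus give
 \[
  x_n-F_n(v)=\mu_nr_n+\varepsilon_n,\qquad v_n-G_n(x)=\mu_{n-1}^{-1}r_n+\varepsilon_n',
 \]
 with $|\varepsilon_n|,|\varepsilon'_n|\leq2^{-n}$.
 For large even $n$ the same holds with the factors $\mu_n$ and $\mu_{n-1}^{-1}$ exchanged. In both cases,
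 \[
  x_n-F_n(v)-\varepsilon_n=\lambda_n\bigl(v_n-G_n(x)-\varepsilon_n'\bigr).
 \]
 In case (a), the bracket has absolute value at most $a_n+3$ and $\lambda_n=L_n^{-1}$, so $|x_n-F_n(v)|\leq2^{1-n}$ for large $n$.
 In case (b), the left hand side has absolute value at most $a_n+3$ and $\lambda_n=L_n$, so $|v_n-G_n(x)|\leq2^{1-n}$ for large $n$.
\end{proof}

\section{Path space is a sequence space}\label{sec:main}

\begin{theorem}\label{thm:main}
 There are $w_1,w_2,\dots\in T(\R^d)$ with rational coefficients which freely generate the shuffle algebra
 and satisfy, for every $g\in\G_d$ and every $p\in[1,\infty)$,
 \[
  g\in\Sig_p\quad\Longleftrightarrow\quad\sum_{n=1}^\infty|\langle g,w_n\rangle|^p<\infty.
 \]
 In particular, $g\mapsto(\langle g,w_n\rangle)_n$ is a biregular map from $\Sig_p$ onto $\ell^p$.
\end{theorem}
\begin{proof}
 Take $F$ from Corollary \ref{cor:delayed}(1).
 Put $G_n(x):=\min\{1,|x_{n-3}|\}$ for $n>3$ and $G_n:=0$ otherwise,
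 so that $G(x)\in\ell^p$ if and only if $x\in\ell^p$.
 Apply Theorem \ref{thm:auto} with the $\sigma$-compact set $M=\Theta^{-1}(\Sig_\infty)\cup\bigcup_{p<\infty}\ell^p$.
 The map $\Phi\circ\Theta^{-1}:\G_d\to\A$ is biregular over $\Q$,
 so its coordinates are free generators $w_n$ with rational coefficients.

 Let $g=\Theta(v)$ and $x=\Phi(v)$. We have to show that $g\in\Sig_p$ if and only if $x\in\ell^p$.
 If neither $v$ nor $x$ lies in $M$, both statements are false.
 If $x-F(v)\in\ell^1$, then
 \[
  x\in\ell^p\iff F(v)\in\ell^p\iff g\in\Sig_p.
 \]
 In the remaining case $v-G(x)\in\ell^1$.
 Then $|v_n|\leq2$ for large $n$, and Proposition \ref{prop:spikes} gives
 \[
  g\in\Sig_p\iff v\in\ell^p\iff G(x)\in\ell^p\iff x\in\ell^p.\qedhere
 \]
\end{proof}

The right hand side does not involve $d$.
So for any $d,d'\geq2$, there is an isomorphism of the two shuffle algebras
which matches paths through $\R^d$ with paths through $\R^{d'}$ and preserves every class $\Sig_p$.
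Path space also inherits a vector space structure with regular operations, in which each $\Sig_p$ is a subspace.
If we look at one class at a time, even $p$ disappears.

\begin{corollary}\label{cor:hilbert}
 Let $\Sig$ be any of $\Sig_p$, $\Sig_{2^-}$, $\Sig_\infty$.
 Then there is a biregular map $\G_d\to\A$ which takes $\Sig$ onto $\ell^2$.
\end{corollary}
\begin{proof}
 By Theorem \ref{thm:main}, it suffices to relate any two $\sigma$-compact sets $N,N'$ lying between $\ell^1$ and $\bigcup_{p<\infty}\ell^p$
 by a biregular map of $\A$.
 Take $F$ for $N$ and $G$ for $N'$ from Corollary \ref{cor:delayed}(2), and apply Theorem \ref{thm:auto} with $M=N\cup N'$.
 Let $x=\Phi(v)$ and suppose $x-F(v)\in\ell^1$.
 If $v\in N$, then $x\in\ell^1\subseteq N'$.
 If $v\notin N$, then $x$ lies in no $\ell^p$ with $p<\infty$, and so $x\notin N'$.
 The case $v-G(x)\in\ell^1$ is symmetric, and the case $v,x\notin M$ is trivial.
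\end{proof}

This determines in particular the homeomorphism type of unparametrized path space in the topology of coordinatewise convergence.

\begin{remark}
 The $w_n$ cannot all be homogeneous.
 Otherwise their degrees would tend to infinity, and rescaling paths by $2$ would multiply the coordinates by unbounded factors,
 which does not preserve $\ell^p$.
\end{remark}

\section{Path varieties}\label{sec:varieties}

\begin{theorem}\label{thm:universal}
 Every path variety is biregular to a $\sigma$-compact subset of $\A$.
 Conversely, every $\sigma$-compact $M\subseteq\A$ is biregular to a path variety in $\Sig_{2^-}$, for any given $d\geq2$.
\end{theorem}
\begin{proof}
 By Corollary \ref{cor:hilbert}, path varieties can be identified with the zero sets of families of polynomials in $\ell^2$.
 These are $\sigma$-compact.

 Given $M$, choose $\epsilon_n>0$ with $(\epsilon_ny_n)_n\in\ell^1$ for all $y\in M$, and take $F$ from Corollary \ref{cor:delayed}(2).
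 Choose polynomials $P_n$ with $|P_n-F_n|\leq2^{-n}$ on the compact set $\{y\mid|\epsilon_jy_j|\leq n\ \forall j\}$, and put
 \[
  \iota(y):=(\epsilon_1y_1,\,P_1(y),\,\epsilon_2y_2,\,P_2(y),\,\dots).
 \]
 Whenever $(\epsilon_ny_n)_n$ is bounded, we have $P(y)-F(y)\in\ell^1$.
 Hence $\iota(y)\in\ell^2$ if and only if $y\in M$.
 The map $\iota$ has a regular left inverse $\pi$, and its image is cut out by the polynomial equations $x=\iota(\pi(x))$.
 So $\iota(M)=\iota(\A)\cap\ell^2$ is a path variety biregular to $M$.
\end{proof}

\begin{example}
 The real line, the interval $[0,1]$, the rationals and the Cantor set are all biregular to path varieties with coordinate ring $\R[t]$.
 Thus the coordinate ring determines neither the points of a path variety nor which of its ideals are vanishing ideals,
 compare \cite[Section~10.1]{Pre23}.
\end{example}

In \cite[Section~7]{Pre23}, a path variety is countably irreducible if it is not a countable union of proper subvarieties.
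Dimension is then defined recursively, and we need only three features of the definition.
A variety of finite dimension is a countable union of countably irreducible ones.
If it is countably irreducible itself, all its proper subvarieties have finite dimension.
A countably irreducible variety without a finite dimension is called infinite dimensional.
It is asked in \cite[Remark~7.2]{Pre23} whether an infinite dimensional variety contains arbitrarily long chains
of countably irreducible subvarieties. The answer is no.

\begin{corollary}
 There is an infinite dimensional path variety in which every strictly increasing chain
 of non-empty countably irreducible subvarieties has at most two members.
\end{corollary}
\begin{proof}
 By Theorem \ref{thm:universal}, we may work with the compact set
 \[
  M:=\{(t,y_1,y_2,\dots)\mid t\in[0,1],\ y_n^2=t+n\ \forall n\}.
 \]
 The roots $\sqrt{t+1},\dots,\sqrt{t+N}$ generate an extension of $\R(t)$ of degree $2^N$.
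 A polynomial which does not vanish on $M$ defines a non-zero element of such an extension,
 and the product of its conjugates is a non-zero polynomial in $t$.
 So every proper subvariety of $M$ lies over finitely many values of $t$, and $M$ is countably irreducible.

 On a proper subvariety each coordinate takes finitely many values.
 Hence the only non-empty countably irreducible proper subvarieties are points.
 The subvariety $\{t=0\}$ is uncountable and therefore has no finite dimension.
 So $M$ is infinite dimensional.
\end{proof}

\section{Morphisms}\label{sec:morphisms}

We now consider regular maps $\Sig_{2^-}(\R^d)\to\Sig_{2^-}(\R^{d'})$ with $d,d'\geq2$.
They correspond to those shuffle homomorphisms $H:T(\R^{d'})\to T(\R^d)$ whose transpose preserves $\Sig_{2^-}$,
which we call \emph{admissible}.
In the coordinates of Corollary \ref{cor:hilbert}, they are precisely the sequences of polynomials which map $\ell^2$ into itself.

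First we show that they are about as plentiful as continuous maps.
The compact sets $K_j:=\{\nu(\cdot,2-1/j)\leq j\}$ increase to $\Sig_{2^-}(\R^d)$.

\begin{theorem}
 Let $f:\Sig_{2^-}(\R^d)\to\Sig_{2^-}(\R^{d'})$ be continuous on every $K_j$.
 For any $j\in\N$ and $\epsilon\in(0,1)$ there is a regular map $\tilde f$ such that $f(g)^{-1}\tilde f(g)$
 is the signature of a path of finite length for all $g$, and of a path of length at most $\epsilon$ for $g\in K_j$.
\end{theorem}
\begin{proof}
 Construct $\Theta$ for $\R^{d'}$ with $\operatorname{length}(\delta_nC_n(t))\leq\epsilon2^{-n-2}$ for $|t|\leq2$.
 Up to level $k_n$, the element $z_n(t)$ is central.
 So multiplying by $z_n(t)$ from the right fixes the first $n-1$ coordinates of $\Theta^{-1}$ and adds $t$ to the $n$-th.

 Put $f_0:=f$. Suppose $f_{n-1}$ is continuous on every $K_i$, and let $\phi_n$ be the $n$-th coordinate of $\Theta^{-1}\circ f_{n-1}$.
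 By Stone--Weierstrass, there is a regular function $P_n$ such that $t_n:=P_n-\phi_n$ is bounded by $\epsilon2^{-n-2}$ on $K_{j+n}$.
 Put $f_n(g):=f_{n-1}(g)z_n(t_n(g))$.
 In the limit we obtain
 \[
  \tilde f(g):=f(g)\,\Theta(t(g))=\Theta(P_1(g),P_2(g),\dots),
 \]
 which is regular.
 We have $t(g)\in\ell^1$ for every $g$, so $\Theta(t(g))\in\Sig_1$.
 For $g\in K_j$ the spikes have total length less than $\epsilon$.
\end{proof}

In \cite[Section~8.2]{Pre23}, an explicit characterization of the regular maps is asked for,
and a large class $\Gamma(d,d')$ of them is constructed.
The following theorem shows in which sense there is none.
We identify $H$ with its matrix in the bases of words, a point of a countable product of lines.
Recall that a subset of such a space is \emph{analytic} if it is the image of a standard Borel space under a Borel map.

\begin{theorem}
 The set of admissible homomorphisms is not analytic, and in particular not Borel.
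\end{theorem}
\begin{proof}
 Let $\mathcal K$ be the compact metric space of non-empty compact subsets of $[0,1]$. The set
 \[
  D:=\{(K,t)\in\mathcal K\times[0,1]\mid t\notin K\text{ or }t\in\Q\}
 \]
 is $\sigma$-compact.
 As in Corollary \ref{cor:delayed}(2), Lemma \ref{lem:coding} gives continuous functions $f_i$ on $\mathcal K\times[0,1]$
 which form a sequence in $\ell^1$ on $D$, and a sequence outside $\ell^2$ off $D$.
 Let $\tau:\R\to[0,1]$ be the nearest point map.
 Taking Bernstein polynomials of high degree on $[-i,i]$, we find polynomials $P_i^K$, with coefficients continuous in $K$, such that
 \[
  |P_i^K(t)-f_i(K,\tau(t))|\leq2^{-i}\qquad\text{for all }K\in\mathcal K,\ |t|\leq i.
 \]
 Let $y_i\in T(\R^{d'})$ be the free generators given by Corollary \ref{cor:hilbert} for $\Sig_{2^-}$.
 Let $H_K$ be the homomorphism which sends $y_i$ to the shuffle polynomial $P_i^K(\mathbf 1)$ in the first letter.
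 Then $K\mapsto H_K$ is continuous.
 Since $\langle g,\mathbf 1\rangle$ takes all real values on $\Sig_{2^-}$,
 the homomorphism $H_K$ is admissible if and only if $(K,t)\in D$ for all $t\in[0,1]$, that is, if and only if $K\subseteq\Q$.

 By a theorem of Hurewicz, $\{K\in\mathcal K\mid K\subseteq\Q\}$ is complete coanalytic and hence not analytic
 \cite[Sections~27.B and~33.B]{Kec95}.
 Continuous preimages of analytic sets are analytic, so the claim follows.
\end{proof}

Hence admissibility cannot be expressed by any Borel condition on the coefficients of $H$,
and no family of normal forms with Borel dependence on its parameters exhausts the regular maps.
This applies to $\Gamma(d,d')$, which consists of countably many families,
each parametrized by finitely many real numbers and finitely many signatures.

\section{Lie group structure}\label{sec:lie}

We work with Lie groups modelled on locally convex spaces \cite{Mil84,GN26}.
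A map is smooth if all its iterated directional derivatives $d^jf(z;h_1,\dots,h_j)$ exist and are jointly continuous.
A Lie group has an exponential function if every element of its Lie algebra is tangent to a smooth one-parameter subgroup.

Our model spaces are of the following kind.
Given weights $\omega_k(n)\geq1$ with $\omega_{k+1}(n)\geq2^n\omega_k(n)$, put
\begin{equation}\label{eq:silva}
 B_k:=\{x\in\A\mid|x_n|\leq\omega_k(n)\ \forall n\},\qquad E:=\bigcup_kB_k.
\end{equation}
We topologize $E$ as the locally convex inductive limit of the Banach spaces with unit balls $B_k$.
The inclusions between these are compact, so $E$ is a Silva space, and the following facts are standard \cite{Flo71}.
The space $E$ is complete, and each bounded set lies in some $B_k$.
The topology induced on $B_k$ is that of coordinatewise convergence.
A map on a finite power of $E$ is continuous as soon as its restrictions to bounded sets are.

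\begin{lemma}\label{lem:smooth}
 Let $W$ be $E\times E$ or a Banach space, and let $f:W\to E$ have smooth coordinates.
 Suppose that for each $j\geq0$ and each bounded $B\subset W$,
 the coordinatewise derivatives $d^jf(z;h_1,\dots,h_j)$ with $z,h_i\in B$ lie in a single $B_k$.
 Then $f$ is smooth.
\end{lemma}
\begin{proof}
 The difference quotients of $d^jf$ are averages of values of $d^{j+1}f$.
 So they stay in one $B_k$, where coordinatewise convergence is convergence in $E$.
 For the same reason, $d^jf$ is continuous on bounded sets, and hence continuous.
\end{proof}

Let $C_0^{q\text{-}\mathrm{var}}$ be the Banach space of continuous paths $[0,1]\to\R^d$ of finite $q$-variation which start at $0$.

\begin{theorem}\label{thm:lie}
 Let $\Sig$ be $\Sig_{2^-}$ or one of the $\Sig_p$.
 Then $\Sig$ has the structure of a Lie group, diffeomorphic to a Silva space, with the following properties,
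 where $q$ ranges over $[1,2)$ for $\Sig_{2^-}$ and over $[1,p]$ for $\Sig_p$.
 \begin{enumerate}
  \item The functions $\langle\cdot,w\rangle$ are smooth, and their differentials separate tangent vectors.
  \item For $q<2$, the signature $\sigma:C_0^{q\text{-}\mathrm{var}}\to\Sig$ is smooth.
  \item The sets $\{\nu(\cdot,q)\leq R\}$ are compact and carry the topology of $\G_d$.
 \end{enumerate}
\end{theorem}
\begin{proof}
 Put $p_k:=2-1/k$ for $\Sig_{2^-}$ and $p_k:=p$ for $\Sig_p$.
 Let $D_k$ be the closed ball of radius $k$ in $C_0^{q_k\text{-}\mathrm{var}}$, where $q_k:=\min\{p_k,2-1/k\}$.
 By Young's inequality, each signature coordinate is a continuous polynomial on this Banach space.
 By the extension theorem, $\nu(\cdot,q_k)$ is bounded on $\sigma(D_k)$. So
 \[
  Q_k:=\{\nu(\cdot,p_k)\leq k\}\cup\overline{\sigma(D_k)}
 \]
 is a compact subset of $\Sig$, and these sets exhaust $\Sig$.
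 We identify $\G_d$ with $\A$ through $\Theta$.
 Then the group operations are polynomial, and $\ell^1\subseteq\Sig$ by Proposition \ref{prop:spikes}.

 \emph{Step 1: the data.}
 We will choose compact sets $K_1\subseteq K_2\subseteq\dots$ in $\Sig$ and weights $\omega_k$ as in \eqref{eq:silva}.
 Along with $K_k$ we choose smooth functions $\rho_{k,n}:\R^{n-1}\to[0,1]$
 which vanish near the projection of $K_k$ to $\R^{n-1}$, and equal $1$ at sup-distance at least $1/n$ from it.
 We write $\rho_{k,n}(v)$ for $\rho_{k,n}(v_1,\dots,v_{n-1})$.
 If $v\notin K_k$, then $\rho_{k,n}(v)=1$ for all large $n$. Hence the compact set
 \[
  K_k^*:=\{v\in B_k\mid\rho_{k,n}(v)\,|v_n|\leq2^{-n}\ \forall n\geq k\}
 \]
 lies in $K_k\cup\ell^1\subseteq\Sig$. For $k\in\N\cup\{\infty\}$ define
 \[
  \Phi^k(v)_n:=v_n\Bigl(1+2^n\sum_{j<k,\ j\leq n}\omega_j(n)\rho_{j,n}(v)\Bigr).
 \]
 This map involves only the data with index less than $k$.
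 It is triangular and induces a diffeomorphism of $\R^n$ for each $n$.
 Let $\Psi^k$ be its inverse, and put
 \[
  m^k(x,y):=\Phi^k\bigl(\Psi^k(x)\,\Psi^k(y)^{-1}\bigr),\qquad\sigma^k:=\Phi^k\circ\sigma,
 \]
 where product and inverse are those of $\G_d$. For $k=\infty$ we write $\Phi,\Psi,m$.

 \emph{Step 2: the induction.}
 Start with $K_1:=Q_1$ and $\omega_1:=1$. Given the data up to index $k$, put
 \[
  K_{k+1}:=K_k\cup Q_{k+1}\cup K_k^*\cup K_k^*(K_k^*)^{-1}.
 \]
 Choose $\omega_{k+1}(n)\geq2^n\omega_k(n)$ so large that $B_{k+1}$ contains
 \begin{itemize}
  \item the set $\Phi^{k+1}(K_{k+1})$,
  \item all $d^jm^{k+1}(z;h_1,\dots,h_j)$ with $0\leq j\leq k$ and $z,h_i\in B_k\times B_k$,
  \item all $d^j\sigma^{k+1}(X;Y_1,\dots,Y_j)$ with $0\leq j\leq k$ and $X,Y_i\in D_k$.
 \end{itemize}
 This is possible since these sets are already determined and each coordinate is bounded on them.

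 \emph{Step 3: the chart.}
 If $x=\Phi(v)\in B_k$, then $|v_n|\leq|x_n|\leq\omega_k(n)$ for all $n$,
 and $2^n\omega_k(n)\rho_{k,n}(v)|v_n|\leq|x_n|\leq\omega_k(n)$ for $n\geq k$. Therefore
 \begin{equation}\label{eq:back}
  \Psi(B_k)\subseteq K_k^*\subseteq\Sig.
 \end{equation}
 Next let $v\in K_{k+1}$. Then $v\in K_j$ for all $j>k$, so for each $n$
 the first $n$ coordinates of $\Phi$ and $\Phi^{k+1}$ agree near $(v_1,\dots,v_n)$.
 Thus $\Phi$ and $\Phi^{k+1}$ have the same derivatives of all orders at $v$,
 and so do $\Psi$ and $\Psi^{k+1}$ at $\Phi(v)$.
 In particular $\Phi(K_{k+1})\subseteq B_{k+1}$.
 Together with \eqref{eq:back}, this shows that $\Phi$ maps $\Sig$ bijectively onto $E$.
 We take it as a global chart.

 For $x,y\in B_k$, the three points $\Psi(x)$, $\Psi(y)$ and $\Psi(x)\Psi(y)^{-1}$ lie in $K_{k+1}$ by \eqref{eq:back}.
 So $m$ and $m^{k+1}$ have the same derivatives on $B_k\times B_k$.
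 Given $j$ and a bounded set, we may take $k\geq j$ so large that the set lies in $B_k\times B_k$.
 By Step 2 and Lemma \ref{lem:smooth}, $m$ is smooth, and $\Sig$ is a Lie group.

 Likewise, $\Phi\circ\sigma$ and $\sigma^{k+1}$ have the same derivatives on $D_k$, because $\sigma(D_k)\subseteq K_{k+1}$.
 For $q$ as in (2), every bounded subset of $C_0^{q\text{-}\mathrm{var}}$ lies in $D_k$ for all large $k$, so (2) follows.
 Each signature coordinate is a smooth function of finitely many chart coordinates and vice versa, which gives (1).
 Finally, each set in (3) lies in some $K_{k+1}$, which $\Phi$ maps homeomorphically into $B_{k+1}$.
\end{proof}

The remark from \cite{HL10} quoted in the introduction remains true for Lie groups with an exponential function.

\begin{proposition}
 No Lie group structure on $\Sig_{2^-}$ or $\Sig_p$ with properties (1) and (2) has an exponential function.
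\end{proposition}
\begin{proof}
 By (1), the truncations are smooth homomorphisms to the free nilpotent Lie groups.
 They induce a homomorphism from the Lie algebra of $\Sig$ to the Lie series.
 By (2) applied to segments, its image contains the letters, and hence all Lie polynomials $b$.
 An exponential function would thus give $\exp(b)\in\Sig$ for all such $b$.
 If $b\neq0$ is homogeneous of degree $l$, then level $lk$ of $\exp(b)$ has norm $\|b\|^k/k!$.
 This contradicts \eqref{eq:decay} for every $p<l$.
 Take $l=2$ for $\Sig_{2^-}$, and any $l>p$ for $\Sig_p$.
\end{proof}

\begin{remark}
 The question whether a complete model space forces an exponential function goes back to Milnor \cite{Mil84}.
 It was answered negatively in \cite{HS26}, with a group constructed for that purpose.
 By the above, the reduced path group is a counterexample too.
 There is no conflict with \cite{LDZ21,MPS26}, as our topology is not a tree topology.
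\end{remark}

\section{Outlook}

\subsection{Norm estimates}
Theorem \ref{thm:main} matches the sets $\Sig_p$ and $\ell^p$, but it does not compare $\nu(g,p)$ with the $\ell^p$ norm.
The switch in Theorem \ref{thm:auto} may act arbitrarily late, and we have no control over the coordinates at that moment.

\begin{question}
 Can the $w_n$ be chosen so that $\nu(\cdot,p)$ is bounded on a set if and only if its image is norm bounded in $\ell^p$?
\end{question}

\subsection{A free Lie group}
The structure in Theorem \ref{thm:lie} depends on choices, and its Lie algebra contains Lie series of very fast growth.
A canonical structure should also be compatible with developing paths into Lie groups.

\begin{question}
 Is there a Lie group structure with properties (1) and (2)
 for which every Cartan development into a finite dimensional Lie group is smooth?
\end{question}

\subsection{Halfshuffles and concatenation}
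Our isomorphisms preserve the shuffle product, but not the halfshuffles or the coproduct.
As abstract varieties, path spaces remember neither $d$ nor $p$, and their subvarieties are arbitrary $\sigma$-compact sets.
This suggests that a rigid geometry of paths should be sought among the halfshuffle varieties and the algebraic subgroups of \cite{Pre23}.
It would be interesting to know which sets from Theorem \ref{thm:universal} occur in these two classes.

\begin{thebibliography}{BGLY16}

\bibitem[AFS19]{AFS19}
C.~Am\'endola, P.~Friz and B.~Sturmfels.
Varieties of signature tensors.
\emph{Forum Math. Sigma} 7:e10, 2019.

\bibitem[AL92]{AL92}
E.~Anders\'en and L.~Lempert.
On the group of holomorphic automorphisms of $\mathbb C^n$.
\emph{Invent. Math.} 110:371--388, 1992.

\bibitem[BGLY16]{BGLY16}
H.~Boedihardjo, X.~Geng, T.~Lyons and D.~Yang.
The signature of a rough path: uniqueness.
\emph{Adv. Math.} 293:720--737, 2016.

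\bibitem[Boe20]{Boe20}
H.~Boedihardjo.
Characterising the set of (untruncated) signature.
Slides of a talk, July 2020.

\bibitem[BP75]{BP75}
C.~Bessaga and A.~Pe{\l}czy\'nski.
\emph{Selected Topics in Infinite-Dimensional Topology}.
PWN, Warsaw, 1975.

\bibitem[CT24]{CT24}
T.~Cass and W.~F. Turner.
Topologies on unparameterised path space.
\emph{J. Funct. Anal.} 286, 2024.

\bibitem[DM91]{DM91}
J.~J. Dijkstra and J.~Mogilski.
The topological product structure of systems of Lebesgue spaces.
\emph{Math. Ann.} 290:527--543, 1991.

\bibitem[Flo71]{Flo71}
K.~Floret.
Lokalkonvexe Sequenzen mit kompakten Abbildungen.
\emph{J. Reine Angew. Math.} 247:155--195, 1971.

\bibitem[FV10]{FV10}
P.~Friz and N.~Victoir.
\emph{Multidimensional Stochastic Processes as Rough Paths}.
Cambridge University Press, 2010.

\bibitem[GN26]{GN26}
H.~Gl\"ockner and K.-H. Neeb.
\emph{Infinite-Dimensional Lie Groups}.
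arXiv:2602.12362, 2026.

\bibitem[HL10]{HL10}
B.~Hambly and T.~Lyons.
Uniqueness for the signature of a path of bounded variation and the reduced path group.
\emph{Ann. of Math.} 171:109--167, 2010.

\bibitem[HS26]{HS26}
Z.~Han and F.~Saluta.
Completeness of the model space does not force regularity for infinite-dimensional Lie groups.
arXiv:2607.28557, 2026.

\bibitem[Kec95]{Kec95}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem[LDZ21]{LDZ21}
E.~Le~Donne and R.~Z\"ust.
Space of signatures as inverse limits of Carnot groups.
\emph{ESAIM Control Optim. Calc. Var.} 27, 2021.

\bibitem[Lyo98]{Lyo98}
T.~Lyons.
Differential equations driven by rough signals.
\emph{Rev. Mat. Iberoamericana} 14:215--310, 1998.

\bibitem[Med26]{Med26}
F.~Medwed.
Recovering the length of a path from its signature.
arXiv:2611.08030, 2026.

\bibitem[Mil84]{Mil84}
J.~Milnor.
Remarks on infinite-dimensional Lie groups.
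In \emph{Relativity, Groups and Topology II}, pages 1007--1057. North-Holland, 1984.

\bibitem[MPS26]{MPS26}
F.~Medwed, S.~Paycha and A.~Schmeding.
Metric geometry of the signature group for $p$-variation rough paths.
arXiv:2609.10875, 2026.

\bibitem[Pre23]{Pre23}
R.~Prei\ss.
An algebraic geometry of paths via the iterated-integrals signature.
arXiv:2311.17886, 2023.

\bibitem[Reu93]{Reu93}
C.~Reutenauer.
\emph{Free Lie Algebras}.
Oxford University Press, 1993.

\end{thebibliography}

\end{document}
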